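\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Proc}{\mathsf{Proc}}
\newcommand{\rd}{\mathtt{rd}}
\newcommand{\wrt}{\mathtt{wr}}
\newcommand{\arw}{\mathtt{arw}}
\newcommand{\mf}{\mathtt{mf}}
\newcommand{\nop}{\mathtt{skip}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\www}{\omega^{\omega^\omega}}
\newcommand{\FC}[1]{\mathbf{F}_{#1}}
\newcommand{\FG}[1]{\mathcal{F}_{#1}}
\newcommand{\safe}{\mathrm{safe}}
\newcommand{\pre}{\mathrm{wp}}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\stk}[2]{\langle #1 \mid #2\rangle}
\newcommand{\cA}{\mathcal{A}}
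\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{Local TSO Games\\[4pt]
\large On the decidability and complexity of controller synthesis\\
under the total store order semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of one process of a concurrent program under Total Store Order (TSO). A controller resolves the open choices of this process so that no bad state is reached. Like a real thread, it knows only what it has executed and read. Earlier TSO games let the players see the store buffers, and they either collapse to finite games or are undecidable. We show that the local problem is decidable, that finite-state controllers suffice, and that the problem is $\FC{\www}$-complete, hence strictly harder than verification under TSO. It becomes undecidable if two processes are controlled or if the controlled process must terminate. Decidability extends to three further memory models and to an unbounded number of processes.
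\end{abstract}

\section{Introduction}

Total Store Order (TSO) is the memory model of the x86 and SPARC architectures \cite{OSS09}. A write first enters an unbounded FIFO buffer, where only its own process can read it, and moves to the shared memory at some later time. A program made of finite-state processes may therefore have infinitely many configurations. Whether it can reach a bad state is nevertheless decidable \cite{ABBM10,AABN18}, and this verification problem is complete for the hyper-Ackermannian class $\FC{\omega^\omega}$ \cite{ABBM10,Sch16}.

The step after verification is synthesis. Some decisions in the program are left open, and we ask for a controller that takes them safely. Spengler and Sil \cite{SS25} introduced TSO games with this aim. They classified sixteen variants, which differ in who may update the memory and when. Nine collapse to finite games. The other seven, among them all those in which exactly one player controls the buffers, are undecidable. Spengler \cite{Spe24} then let one player run the processes and the other the buffers. These games reduce to games on a single process, and become undecidable under fairness. In both works, the decidable games are those in which the unboundedness of the buffers plays no role. This leaves open whether controller synthesis is possible when the buffers do matter.

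\begin{figure}[ht]
\centering
\begin{tabular}{ll}
$\Proc^0$: & $\wrt(\vx,1)$; \ \textbf{choose} $\mf$ \textbf{or} $\nop$; \ $\rd(\vy,0)$; \ critical section\\[2pt]
$\Proc^1$: & $\wrt(\vy,1)$; \ $\mf$; \ $\rd(\vx,0)$; \ critical section
\end{tabular}
\caption{A mutual exclusion protocol with one open choice. Both variables start at $0$.}
\label{fig:example}
\end{figure}

In these games a strategy may inspect the whole configuration. Figure~\ref{fig:example} shows that this is too generous. A player who sees the buffers can ensure mutual exclusion by choosing the fence $\mf$ only when the write to $\vx$ is still pending. No process can implement this strategy, because no instruction tells it whether a write is pending. A controller that is compiled into $\Proc^0$ must take the fence.

We therefore consider \emph{local TSO games}. Player A resolves the open choices of one process, and sees only the transitions of that process. Player B controls the other processes, the scheduling and all buffers. The winning strategies of player A are exactly the safe ways of completing the process with private, possibly unbounded, memory. Our results are as follows; see also Figure~\ref{fig:results}.
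\begin{itemize}
\item Local TSO games are decidable. If there is a winning controller, then a finite-state one can be computed (Theorem~\ref{thm:upper}).
\item They are $\FC{\www}$-complete, already for three processes that use no fences and no atomic instructions (Theorem~\ref{thm:main}). No multiply-recursive function bounds the size of the smallest winning controller (Corollary~\ref{cor:size}).
\item The problem is undecidable for two controlled processes, and for one controlled process that must also terminate (Theorems~\ref{thm:two} and~\ref{thm:term}).
\item The same classification of complexity holds under Partial Store Order (PSO). Decidability also holds under strong and weak release/acquire (SRA and WRA), and under TSO against arbitrarily many processes (Theorems~\ref{thm:pso} and~\ref{thm:other}).
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tabular}{lll}
\toprule
Memory model & Controlled processes & Result\\
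\midrule
TSO, PSO & one & $\FC{\www}$-complete\\
SRA, WRA & one & decidable, $\FC{\www}$-hard\\
TSO & one, against arbitrarily many & decidable\\
TSO & one, which must terminate & undecidable\\
TSO & two & undecidable\\
\bottomrule
\end{tabular}
\caption{Safety synthesis with local information.}
\label{fig:results}
\end{figure}

The reason for decidability is that a local controller cannot tell apart two semantics which yield the same executions, process by process. We may thus replace the store buffers by lossy queues, a step that is unsound for games with full information \cite{Spe24}, and then solve a lossy game of incomplete information. Both of these tools are known. Most of our work goes into the complexity. For the upper bound, we rank antichains of subword-closed languages by ordinals. For the lower bound, player B writes out a long computation on lists of words, and player A may interrupt him at any point. One hidden lossy channel follows just one word of the list. But player A has to be safe against all runs at once, so in effect all the words are followed. This raises the ordinals involved by one exponential.

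\smallskip
\noindent\textbf{Related Works.}
The closest work outside weak memory is by Dimitrova and Finkbeiner \cite{DF13}. They show that safety games of incomplete information on lossy channel systems are decidable, with finite-state strategies. Their termination argument uses better-quasi-orders and comes without complexity bounds. Our fixed point follows their scheme, which builds on the knowledge and antichain constructions of \cite{Rei84,DDR06}. Lossy games of perfect information were studied in \cite{ABd08}.

Our snapshot semantics is a variant of the load-buffer semantics of \cite{AABN18}, and the simulation of a lossy channel by a store buffer comes from \cite{ABBM10}. Computing a fast-growing function forwards and then backwards is the method of Chambart and Schnoebelen \cite{CS08}, and we adapt their encoding of ordinals by words. The method was taken to the level $\FC{\www}$ for enriched Petri nets in \cite{HSS12}. Defining such functions by a maximum over ordinals of bounded norm goes back to \cite{BCW94}. Our proof for two controllers follows the classical argument for distributed synthesis \cite{PR90,SF06}.

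Fence insertion under TSO \cite{AACLR12} searches a finite set of static repairs, whereas our controllers may depend on an unbounded history. Under release/acquire, verification is already undecidable \cite{AAAK19,CP26}, which rules out synthesis. To our knowledge, local synthesis under a weak memory model has not been shown decidable before.

\section{Preliminaries}

\subsection{Subwords}
We write $u\sqsubseteq v$ if $u$ is obtained from $v$ by deleting letters. An \emph{atom} is an expression $(a+\varepsilon)$ for a letter $a$, or $\Gamma^*$ for a nonempty set $\Gamma$ of letters. A \emph{product} is the language of a finite concatenation of atoms. Every subword-closed language is a finite union of products, and a product that is contained in a finite union of products is contained in one of them \cite{ACBJ04}. Hence a subword-closed language is the union of its finitely many maximal products, and these occur in every such decomposition.

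\subsection{Lossy Channel Systems}
A \emph{lossy channel system} (LCS) has finitely many states, including an initial and an accepting one, finitely many FIFO channels over a finite set of messages, and a finite input alphabet. A transition does nothing, reads an input letter, appends a message to a channel, removes a specified message from the front of a channel, or tests a channel for emptiness. Any message may be lost at any time. A word is \emph{accepted} if some run that starts with empty channels reads it and ends in the accepting state. A channel that uses only one message is a \emph{counter}.

One channel without emptiness tests suffices, at polynomial cost. Store the contents one after the other, each followed by its own separator, and rotate the channel once per operation. If a separator is lost, the rotation is never completed.

An LCS without input is \emph{bounded} if it has finitely many reachable configurations. Boundedness is undecidable \cite{May03}.

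\subsection{Ordinals and Complexity Classes}
We follow the conventions of \cite{Sch16}. Ordinals are written in Cantor normal form (CNF), and $\oplus$ is the natural sum. The \emph{norm} of an ordinal is the largest coefficient in its CNF, hereditarily. For limit ordinals $\lambda$, fundamental sequences and predecessors are given by
\begin{align*}
(\gamma+\omega^{\beta+1})[n]&=\gamma+\omega^\beta\cdot(n+1), & (\gamma+\omega^\lambda)[n]&=\gamma+\omega^{\lambda[n]},\\
P_n(\beta+1)&=\beta, & P_n(\lambda)&=P_n(\lambda[n]).
\end{align*}
The fast-growing functions are $F_0(n)=n+1$ and $F_\beta(n)=F_{P_n(\beta)}^{\,n+1}(n)$ for $\beta>0$, where the superscript denotes iteration. For $\beta\ge2$, the class $\FG\beta$ consists of the functions computable in time $O(F_\beta^c)$ for a constant $c$. It is closed under composition. Let $\FG{<\alpha}=\bigcup_{\beta<\alpha}\FG\beta$. Then $\FG{<\omega^\omega}$ is the class of multiply-recursive functions. The complexity class $\FC\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p\in\FG{<\alpha}$.

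Let $\alpha\in\{\omega^\omega,\www\}$. No $\FC\alpha$-hard problem has a time bound in $\FG{<\alpha}$. The \textbf{bounded halting problem} asks whether a given deterministic Minsky machine of size $s$, whose counters always sum to at most $F_\alpha(s)$, halts. It is $\FC\alpha$-complete \cite{Sch16}.

\begin{lem}[\cite{Sch14,Sch16}]\label{lem:loop}
Let $\alpha\in\{\omega^\omega,\www\}$. Consider a loop whose body computes a function in $\FG{<\alpha}$. Suppose that each state of the loop has a rank below $\omega^\alpha$, of norm elementary in the size of the state, and that each iteration except the last decreases the rank. Then, for some $p\in\FG{<\alpha}$, the loop runs in time $F_\alpha(p(n))$ from every state of size $n$.
\end{lem}

Indeed, the ranks form a descending sequence controlled by a strictly increasing $h\in\FG{<\alpha}$. The length function theorem \cite[Section~3]{Sch14} bounds its length, and the corresponding iterate of $h$, by the variant of $F_\alpha$ that has $h$ in place of $F_0$. This variant defines the same class, because $\beta+\alpha=\alpha$ for all $\beta<\alpha$ \cite[Section~4]{Sch16}.

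\section{Concurrent Programs}

\subsection{Syntax}
We use the programs of \cite{SS25}. There are finitely many shared variables over a finite domain. The instructions are the read $\rd(\vx,d)$, the write $\wrt(\vx,d)$, the atomic read-write $\arw(\vx,d,d')$, the fence $\mf$, and $\nop$. A \emph{process} $\Proc^\iota$ has a finite set $Q^\iota$ of local states, an initial state, and a set $\delta^\iota$ of transitions labelled by instructions. A \emph{program} consists of finitely many processes $\Proc^0,\Proc^1,\dots$ and an initial memory. A \emph{global state} is a tuple of local states, one per process.

A \emph{path} of a process is a finite sequence of consecutive transitions that starts in its initial state. An \emph{execution} is a tuple $(\pi^\iota)_\iota$ of paths, one per process. It does not say how the paths are interleaved.

\subsection{TSO Semantics}
A TSO configuration consists of a global state, a memory $\cM$, and for each process a FIFO buffer of pairs $\langle\vx,d\rangle$. Initially the buffers are empty. A process may take a transition from its local state according to the following rules.
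\begin{itemize}
\item $\wrt(\vx,d)$ appends $\langle\vx,d\rangle$ to its buffer.
\item $\rd(\vx,d)$ requires that the newest pair on $\vx$ in its buffer has value $d$, or that there is no such pair and $\cM(\vx)=d$.
\item $\mf$ requires an empty buffer.
\item $\arw(\vx,d,d')$ requires an empty buffer and $\cM(\vx)=d$, and sets $\cM(\vx)$ to $d'$.
\item $\nop$ is always enabled and changes only the local state.
\end{itemize}
In addition, an \emph{update} step removes the oldest pair from some buffer and writes it to the memory. An execution is \emph{realisable} if there is a run from the initial configuration in which each $\Proc^\iota$ takes exactly the transitions of $\pi^\iota$.

\subsection{Snapshot Semantics}
In the snapshot semantics, each process has a \emph{queue} of memories, called snapshots, instead of a buffer. Initially the queues are empty.
\begin{itemize}
\item $\wrt(\vx,d)$ sets $\vx$ to $d$ in $\cM$ and in every snapshot in the queue of the process.
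\item $\rd(\vx,d)$ requires that the queue is nonempty and that its oldest snapshot maps $\vx$ to $d$.
\item $\mf$, $\arw$ and $\nop$ act as before, with the queue in place of the buffer.
\end{itemize}
At any time, a copy of $\cM$ may be appended to any queue, and any snapshot may be dropped from any queue. The following lemma is proved in Appendix~\ref{apx:snap}.

\begin{lem}\label{lem:snap}
TSO and the snapshot semantics have the same realisable executions.
\end{lem}

\section{Games}

\subsection{Local TSO Games}
A \emph{local TSO game} consists of a program, a set $Q_A\subseteq Q^0$ of \emph{controlled} states, and a set of \emph{final} global states. Every controlled state has an outgoing transition.

A \emph{history} is a path of $\Proc^0$. Since reads are labelled with their values, it records everything that $\Proc^0$ has observed. A \emph{controller} $\sigma$, or strategy of player A, maps each history that ends in a controlled state to a transition leaving that state. A history is \emph{consistent} with $\sigma$ if it follows $\sigma$ at all controlled states. It is \emph{dangerous} if it is the component $\pi^0$ of a realisable execution that ends in a final global state. A controller is \emph{winning} if no history consistent with it is dangerous. In other words, no run in which $\Proc^0$ obeys $\sigma$ visits a final state. The \textbf{local safety problem} asks whether a given game has a winning controller.

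A controller is \emph{finite-state} if its choices are determined by the state of a deterministic finite automaton that reads the history. If it is winning, its product with $\Proc^0$ gives an ordinary program that is safe under TSO. Winning by choosing a disabled instruction can be excluded when the process is written: label the transitions that leave $Q_A$ with $\nop$, and offer a read transition for every value.

\subsection{Channel Games}
A \emph{channel game} is given by finite alphabets $\Sigma_B,\Sigma_A$ and an LCS $\cL$ with input alphabet $\Sigma_B\times\Sigma_A$. In each round, player B names a letter $b$ and then player A names a letter $a$. Player B wins if $\cL$ accepts a finite prefix of the resulting sequence of pairs $(b,a)$. Otherwise player A wins. The run of $\cL$ is not part of the play.

To embed these games into TSO, we use \emph{signal variables}. Such a variable has initial value $\bot$, one writing process, and one other, reading process. The writer alternates between values different from $\bot$ and the value $\bot$, starting with the former, and so does the reader. Writes of one process to one variable reach the memory in order, and consecutive reads return different values. Hence, in every run:
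\begin{equation}\label{eq:signal}
\parbox{0.85\linewidth}{the $i$-th read of a signal variable takes its value from the $f(i)$-th write, which was executed earlier, where $f$ is strictly increasing and $f(1)\ge1$.}
\end{equation}
A \emph{handshake} transmits a value $d\neq\bot$ by means of two signal variables:
\begin{align*}
\text{sender:}&\quad \wrt(\vu,d);\ \rd(\vv,1);\ \wrt(\vu,\bot);\ \rd(\vv,\bot)\\
\text{receiver:}&\quad \rd(\vu,d);\ \wrt(\vv,1);\ \rd(\vu,\bot);\ \wrt(\vv,\bot).
\end{align*}
Over any number of handshakes, the sequence of values received is a prefix of the sequence sent. To see this, suppose that the $i$-th read of $\vu$ takes its value from a write with index above $i$. Then the sender has already performed its $i$-th read of $\vv$. By \eqref{eq:signal}, the receiver has already written $\vv$ at least $i$ times. This is impossible before its $i$-th read of $\vu$.

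\begin{lem}\label{lem:embed}
From a channel game one can construct, in polynomial time, a local TSO game with three processes and without $\mf$ and $\arw$ that has a winning controller if and only if player A has a winning strategy in the channel game.
\end{lem}
\begin{proof}
We may assume that $\cL$ has one channel and no emptiness tests. Process $\Proc^0$ repeats the following round. It chooses $b$ by a $\nop$ transition from an uncontrolled state, chooses $a$ by a $\nop$ transition from a controlled state, and sends $(b,a)$ to $\Proc^1$ by a handshake. Controllers thus correspond to strategies of player A.

Process $\Proc^1$ follows the transitions of $\cL$, and receives its input letters by handshakes. With two more signal variables, it appends a message $d$ by $\wrt(\vx,d);\wrt(\vx,\bot)$ and removes $d$ by $\rd(\vy,d);\rd(\vy,\bot)$. Process $\Proc^2$ repeatedly executes $\rd(\vx,d);\wrt(\vy,d);\rd(\vx,\bot);\wrt(\vy,\bot)$ for any message $d$. A global state is final if $\Proc^1$ is in the accepting state of $\cL$.

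Consider a run that reaches a final state. By \eqref{eq:signal}, applied to $\vy$ and to $\vx$, the removals of $\Proc^1$ are matched, injectively and in order, with earlier appends of the same messages. Declaring the unmatched messages lost gives an accepting run of $\cL$. Its input is a prefix of the sequence of pairs chosen by $\Proc^0$.

Conversely, take an accepting run of $\cL$ on a sequence of pairs. Let $\Proc^0$ play exactly these pairs, and update all writes of $\Proc^0$ and $\Proc^1$ at once. When $\Proc^1$ appends a message that is later removed, $\Proc^2$ reads both writes and keeps its own two writes in its buffer. For all other messages, $\Proc^2$ does not move. When $\Proc^1$ removes a message, the two oldest writes of $\Proc^2$ are updated, each just before it is read. This run reaches a final state. So a controller is winning if and only if the corresponding strategy is.
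\end{proof}

\section{Upper Bound}\label{sec:upper}

Fix a local TSO game. By Lemma~\ref{lem:snap}, we may use the snapshot semantics to determine the dangerous histories. A \emph{hidden state} is a snapshot configuration without the local state of $\Proc^0$. Let $H$ be the set of hidden states and $c_0$ the initial one. For $t\in\delta^0$, write $c\to_t c'$ if executing the instruction of $t$ in $\Proc^0$ leads from $c$ to $c'$. All other steps, including those that take or drop snapshots of $\Proc^0$, are \emph{silent} and are written $c\to_\tau c'$.

Let $c\le c'$ if $c$ and $c'$ have the same local states and memory, and each queue of $c$ is a subword of the corresponding queue of $c'$. Since snapshots can be dropped,
\begin{equation}\label{eq:lossy}
c\le c'\quad\text{implies}\quad c'\to_\tau^* c.
\end{equation}

\subsection{The Fixed Point}
For $Y\subseteq H$, $t\in\delta^0$ and $q\in Q^0$, define
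\begin{align*}
\safe(Y)&=\{c\mid c\to_\tau^*c'\text{ implies }c'\in Y\},\\
\pre_t(Y)&=\safe(\{c\mid c\to_t c'\text{ implies }c'\in Y\}),\\
Z_q&=\safe(\{c\mid \text{the local states of $c$ together with $q$ are not final}\}).
\end{align*}
These sets are downward-closed by \eqref{eq:lossy}. The \emph{knowledge} after a history is given by $K(\varepsilon)=\{c_0\}$ and $K(ht)=\{c''\mid c\to_\tau^*c'\to_t c''\text{ for some }c\in K(h)\text{ and some }c'\}$. A history $h$ ending in $q$ is dangerous if and only if $K(h)\not\subseteq Z_q$. Moreover,
\begin{equation}\label{eq:wp}
K(ht)\subseteq Y\iff K(h)\subseteq\pre_t(Y).
\end{equation}

A \emph{move} at $q$ is a set of transitions leaving $q$: a single one if $q\in Q_A$, and all of them otherwise. Write $q_t$ for the target of $t$. We define finite antichains $\cA_i(q)$ of downward-closed sets. Let $\cA_0(q)=\{Z_q\}$, and let $\cA_{i+1}(q)$ consist of the inclusion-maximal sets among
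\begin{equation}\label{eq:step}
Z_q\cap\bigcap_{t\in T}\pre_t(D_t),\qquad\text{where $T$ is a move at $q$ and }D_t\in\cA_i(q_t)\text{ for }t\in T.
\end{equation}
Since $\pre_t$ is monotone, induction on $i$ shows that every member of $\cA_{i+1}(q)$ is contained in a member of $\cA_i(q)$.

\begin{clm}\label{clm:fix}
Suppose that $\cA_{i+1}=\cA_i$, and let $q_0$ be the initial state of $\Proc^0$. There is a winning controller if and only if $K(\varepsilon)$ is contained in a member of $\cA_i(q_0)$. In that case there is one with $\sum_q|\cA_i(q)|$ states.
\end{clm}
\begin{proof}
Let $\sigma$ be winning. We show by induction on $j$ that, for every history $h$ that is consistent with $\sigma$ and ends in $q$, the set $K(h)$ is contained in a member of $\cA_j(q)$. For $j=0$, this says that $h$ is not dangerous. For the step, let $T$ be the move at $q$ that $\sigma$ allows after $h$. For each $t\in T$ we have $K(ht)\subseteq D_t$ for some $D_t\in\cA_j(q_t)$. By \eqref{eq:wp}, $K(h)$ is contained in the set \eqref{eq:step}, and so in a member of $\cA_{j+1}(q)$.

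Conversely, take as states the pairs $(q,D)$ with $D\in\cA_i(q)$, and start in a pair $(q_0,D)$ with $K(\varepsilon)\subseteq D$. Since $\cA_i=\cA_{i+1}$, we can fix for each pair a representation of $D$ in the form \eqref{eq:step}. The controller plays the move $T$ of this representation, and on $t\in T$ it changes to $(q_t,D_t)$. By \eqref{eq:wp}, the invariant $K(h)\subseteq D\subseteq Z_q$ holds along every consistent history.
\end{proof}

\subsection{Ranks}
For a map $\rho$ from a partial order to the ordinals and a finite antichain $\cA$, let $\rho^\sharp(\cA)=\bigoplus_{a\in\cA}\omega^{\rho(a)}$.

\begin{clm}\label{clm:multiset}
Let $\rho$ be strictly monotone, and let $\cA\neq\cB$ be finite antichains such that each member of $\cA$ is at most some member of $\cB$. Then $\rho^\sharp(\cA)<\rho^\sharp(\cB)$.
\end{clm}
\begin{proof}
Each $a\in\cA\setminus\cB$ lies strictly below some $b\in\cB$, and $b\notin\cA$ because $\cA$ is an antichain. So $\cB\setminus\cA$ is nonempty, and the largest value of $\rho$ on it exceeds all values of $\rho$ on $\cA\setminus\cB$.
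\end{proof}

\begin{clm}\label{clm:rank}
There is a strictly monotone map $r$ from the subword-closed languages over $k$ letters to the ordinals below $\omega^{\omega^{k+1}}$. The norm of $r(L)$ is elementary in $k$ and the size of any finite automaton for $L$.
\end{clm}
\begin{proof}
Give the atom $(a+\varepsilon)$ the weight $1$ and the atom $\Gamma^*$ the weight $\omega^{|\Gamma|}$. The weight of a concatenation of atoms is the natural sum of their weights. For a product $I$, let $\rho(I)<\omega^{k+1}$ be the least weight of an expression for $I$.

Suppose that $e_1\cdots e_m\subseteq f_1\cdots f_l$ for atoms $e_i,f_j$, with $l\ge1$. Let $w_i=a$ if $e_i=(a+\varepsilon)$. Let $w_i=(gg)^l$ if $e_i=\Gamma^*$, where the word $g$ lists $\Gamma$. Factorise $w_1\cdots w_m=v_1\cdots v_l$ with $v_j\in f_j$. There are only $l-1$ cuts, so for each $i$ the letter $a$, or some block $gg$ of $w_i$, lies within a single $v_j$. Assign $e_i$ to this $j$. The assignment is monotone, it satisfies $e_i\subseteq f_j$, and an atom $f_j=(a+\varepsilon)$ receives at most one $e_i$. It therefore splits $e_1\cdots e_m$ into consecutive, possibly empty, pieces $I_1,\dots,I_l$ with $I_j\subseteq f_j$.

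If $I_j\ne f_j$ as languages, then $I_j$ weighs less than $f_j$. Indeed, for $f_j=(a+\varepsilon)$ the piece is empty, and for $f_j=\Gamma^*$ each of its atoms weighs at most $\omega^{|\Gamma|-1}$. Replace every other piece by its $f_j$. This gives an expression for $e_1\cdots e_m$ that weighs less than $f_1\cdots f_l$, unless $I_j=f_j$ for all $j$.

Apply this with $f_1\cdots f_l$ of least weight. If the two products differ, we obtain that $\rho$ is strictly monotone. If they are equal, then no piece is empty, so $l\le m$. Thus a product with an expression of $m$ atoms has a rank $\rho$ of norm at most $\max(m,k)$.

Let $r(L)$ be the value of $\rho^\sharp$ on the maximal products of $L$. This is strictly monotone by Claim~\ref{clm:multiset}. Finally, consider an automaton for $L$ with $s$ states. Each way of passing through its strongly connected components, from an initial to an accepting state, gives a product of at most $2s$ atoms, and $L$ is the union of these products. Their number is elementary in $s$ and $k$, which bounds the norm.
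\end{proof}

\subsection{Complexity}
Encode a hidden state by one letter for the local states and the memory, followed by the queues, each closed by a separator. The alphabet has exponential size $k$, and $\le$ becomes the subword order on encodings. All step relations are rational. We represent regular subsets of $H$ by finite automata, so that preimages, Boolean operations and inclusion tests take elementary time. For a downward-closed $D\subseteq H$, let $r(D)$ be the rank of the subword closure of its encoding. That closure determines $D$, so $r$ is strictly monotone on these sets too.

\begin{clm}\label{clm:inner}
For regular $Y$, the set $\safe(Y)$ can be computed by a function in $\FG{\omega^\omega}$.
\end{clm}
\begin{proof}
Let $Y^\circ$ be the largest downward-closed subset of $Y$. It is the complement of the upward closure of $H\setminus Y$, and so it is computable in elementary time. Put $Y_0=Y^\circ$ and $Y_{j+1}=\{c\in Y_j\mid\text{all silent successors of $c$ are in }Y_j\}^\circ$. The set $\safe(Y)$ is downward-closed and closed under silent steps, so it is contained in every $Y_j$. If $Y_{j+1}=Y_j$, then $Y_j\subseteq Y$ is closed under silent steps, and so $Y_j=\safe(Y)$. Until then, the ranks $r(Y_j)<\omega^{\omega^\omega}$ decrease. Lemma~\ref{lem:loop} applies with $\alpha=\omega^\omega$.
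\end{proof}

\begin{thm}\label{thm:upper}
The local safety problem for TSO is in $\FC{\www}$. If there is a winning controller, a finite-state one can be computed within the same time bound.
\end{thm}
\begin{proof}
Computing $\cA_0$, and computing $\cA_{i+1}$ from $\cA_i$, take elementarily many automata operations and applications of Claim~\ref{clm:inner}. Both are therefore in $\FG{<\www}$. Give $\cA_i$ the rank
\[
\bigoplus_{q\in Q^0} r^\sharp(\cA_i(q))\;<\;\omega^{\omega^{\omega^{k+1}}}\;<\;\omega^{\www}.
\]
Its norm is elementary in the size of the game and of the automata for $\cA_i$. By Claim~\ref{clm:multiset}, the rank decreases until $\cA_{i+1}=\cA_i$. Apply Lemma~\ref{lem:loop} with $\alpha=\www$, and then Claim~\ref{clm:fix}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Fix an instance $M$ of the bounded halting problem for $\alpha=\www$, of size $s\ge1$, and let $k=s+1$. The counters of $M$ sum to at most
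\[
N:=F_{\www}(s)=F_{\omega^{\omega^k}}(s).
\]
We construct a channel game that player B wins if and only if $M$ halts. He has to write out a computation of $N$, have $M$ simulated with the resulting budget, and then undo the computation. Player A can make sure that no step increases a certain value. Returning to the start is then possible only if no step has decreased it.

\subsection{Interruptions}
\begin{lem}\label{lem:interrupt}
Let $R\subseteq\Sigma_B^+$ be given by a finite automaton, and let $T_1,\dots,T_r$ be LCSs with input alphabet $\Sigma_B$, called \emph{tests}. One can construct in polynomial time a channel game with the following property. Player A has no winning strategy if and only if there is a word in $R$ all of whose nonempty prefixes are accepted by all tests.
\end{lem}
\begin{proof}
Let $\Sigma_A=\{0,1,\dots,r\}$. The LCS of the game accepts a word $W$ of player B paired with $0\cdots0$ if $W\in R$. It accepts $W$ paired with $0\cdots0\,\xi$, for $\xi\ge1$, if $T_\xi$ accepts $W$. It accepts nothing else.

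If there is a word as in the statement, player B plays it. He wins at the first nonzero letter of player A, or else at the end of the word. If there is none, player A plays $0$ until the word of player B is rejected by some test $T_\xi$, and then she plays $\xi$. No earlier prefix is in $R$, so no prefix of the play is accepted.
\end{proof}

\subsection{Ordinals and Their Codes}\label{sec:codes}
All ordinals in this section are below $\omega^{\omega^{k+1}}$, except where a sum of stack entries is used to prove termination. Call $\beta$ \emph{$n$-bounded} if all coefficients in the CNF of $\beta$, and in the CNFs of its exponents, are at most $n$. There are finitely many $n$-bounded ordinals.

\begin{clm}\label{clm:bounded}
\begin{enumerate}
\item[(a)] If $\lambda$ is a limit, every $n$-bounded $\gamma<\lambda$ satisfies $\gamma<\lambda[n]$.
\item[(b)] If $\beta>0$ is $n$-bounded, then $P_n(\beta)$ is the largest $n$-bounded ordinal below $\beta$.
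\end{enumerate}
\end{clm}
\begin{proof}
(a) Write $\lambda=\delta+\omega^\rho$ and $\rho=\eta+\omega^i$, splitting off the last term of the CNF in each case. We may assume that $\gamma=\delta+\gamma'$ with $0<\gamma'<\omega^\rho$, and then $\gamma'$ is $n$-bounded. If $i=0$, then $\gamma'<\omega^\eta\cdot(n+1)$. If $i>0$, the leading exponent of $\gamma'$ is below $\rho$ and has coefficients at most $n$, so it is below $\eta+\omega^{i-1}\cdot(n+1)=\rho[n]$.

(b) By (a), every $n$-bounded ordinal below $\beta$ is at most $P_n(\beta)$. To see that $P_n(\beta)$ is $n$-bounded, follow the sequence $\beta,\beta[n],\beta[n][n],\dots$ up to its first successor. Each member has the form $\delta+\omega^\rho$, where $\delta$ is $n$-bounded, and either $\rho=0$ or $\rho=\eta+\omega^i$ with the coefficients of $\eta$ at most $n$. Indeed, this holds for $\beta$, and the next member is
\[
(\delta+\omega^\eta\cdot n)+\omega^\eta\quad\text{if }i=0,\qquad
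\delta+\omega^{(\eta+\omega^{i-1}\cdot n)+\omega^{i-1}}\quad\text{if }i>0.
\]
The last member has $\rho=0$, and its $\delta$ is $P_n(\beta)$.
\end{proof}

The functions $F_\beta$ are not monotone in $\beta$, so we use the following variant:
\[
G_0(n)=n+1,\qquad G_\beta(n)=\max\{G_\gamma^{\,n+1}(n)\mid \gamma<\beta,\ \gamma\text{ is $n$-bounded}\}\quad(\beta>0).
\]
By induction, $G_\beta(n)>n$ and $G_\beta$ is monotone. By definition, $G_\beta(n)$ is then monotone in $\beta$ as well. With Claim~\ref{clm:bounded}(b), it follows that
\begin{equation}\label{eq:G}
G_\beta(n)=G_{P_n(\beta)}^{\,n+1}(n)\qquad\text{for $n$-bounded }\beta>0.
\end{equation}
Another induction gives $G_\beta(n)=F_\beta(n)$ for all $n$-bounded $\beta$.

A \emph{code} is a word over the \emph{digits} $0,\dots,k$ and the letter $\#$. If the digits of $u$ are $i_1,\dots,i_l$, in this order, let $e(u)$ be the ordinary sum $\omega^{i_1}+\dots+\omega^{i_l}$. If $u_1,\dots,u_p$ are the prefixes of a code $x$ that end just before a $\#$, from shortest to longest, let
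\[
\val x=\omega^{e(u_p)}+\dots+\omega^{e(u_1)}.
\]
The exponents in this sum are non-increasing. For example, $\val{k\#}=\omega^{\omega^k}$ and $\val{\#\#1\#0\#}=\omega^{\omega+1}+\omega^\omega+2$.

A code is \emph{normal} if it does not end in a digit and no digit is directly followed by a larger digit. Every ordinal has exactly one normal code. Indeed, let $\rho_1\le\dots\le\rho_p$ be its exponents, with repetitions, and let $\rho_0=0$. The block of digits before the $j$-th $\#$ must spell the CNF of the unique $\delta$ with $\rho_{j-1}+\delta=\rho_j$.

\subsection{Stacks and Steps}
A \emph{stack} $S=\stk{n}{\beta_1,\dots,\beta_m}$ consists of a \emph{counter} $n$ and $m\ge0$ ordinals, its \emph{entries}. It is \emph{sorted} if $\beta_1\ge\dots\ge\beta_m$. Its \emph{value} is
\[
\Phi(S)=G_{\beta_1}(G_{\beta_2}(\cdots G_{\beta_m}(n)\cdots)).
\]
The value does not increase if we lower the counter, lower an entry, or remove an entry. The stack $S_{\mathrm{init}}=\stk{s}{\omega^{\omega^k}}$ has value $N$. We write a stack as the word $\bullet^n\,;x_1\,;x_2\cdots;x_m\dashv$, where $x_j$ is the normal code of $\beta_j$.

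Let $R$ be the set of words $S_0\,o_1\,S_1\cdots o_l\,S_l$ in which the $S_i$ are stacks, the $o_i$ are letters among $\mathsf{pop}$, $\mathsf{expand}$, $\mathsf{push}$, $\mathsf{contract}$ and $\mathsf{run}$, and the following hold:
\begin{itemize}
\item $S_0=S_l=S_{\mathrm{init}}$;
\item some $o_i$ is $\mathsf{run}$, and the stacks on both sides of every $\mathsf{run}$ have no entries.
\end{itemize}
The set $R$ has a finite automaton of polynomial size. The triples $S_{i-1}\,o_i\,S_i$ are the \emph{steps} of the word. A step between sorted stacks is \emph{exact} if it is one of the following.
\begin{itemize}
\item A $\mathsf{pop}$ from $\stk{n}{\vec\beta,0}$ to $\stk{n+1}{\vec\beta}$, or a $\mathsf{push}$ in the opposite direction.
\item An $\mathsf{expand}$ from $\stk{n}{\vec\beta,\beta}$ to $\stk{n}{\vec\beta,P_n(\beta),\dots,P_n(\beta)}$, with $n+1$ copies and an $n$-bounded $\beta>0$, or a $\mathsf{contract}$ in the opposite direction.
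\item A $\mathsf{run}$ from $\stk{n}{}$ to $\stk{n}{}$, where $M$ halts and its counters always sum to at most $n$.
\end{itemize}

Lossy tests cannot enforce exactness, so we introduce a weaker notion. Consider a step from $\stk{n}{\beta_1,\dots,\beta_m}$ to $\stk{n'}{\beta'_1,\dots,\beta'_{m'}}$. Write $\keep(j,\ell)$ if $\beta'_j\le\beta_i$ for some $i$ with $j\le i\le\ell$. The step is \emph{valid} if the new stack is sorted, the counter condition of Figure~\ref{fig:valid} holds, and the entry condition holds for every $j\in\{1,\dots,m'\}$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lp{0.24\textwidth}p{0.52\textwidth}}
\toprule
Step & Counter condition & Entry condition for $j$\\
\midrule
$\mathsf{pop}$ & $m\ge1$ and $n'\le n+1$ & $\keep(j,m-1)$\\
$\mathsf{expand}$ & $n'\le n$ & $\keep(j,m-1)$; or else $m\ge1$, $j\le m+n$, $\beta'_j<\beta_m$, and $\beta'_j$ is $n$-bounded\\
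$\mathsf{push}$ & $n'+1\le n$ & $\keep(j,m)$; or else $j\le m+1$ and $\beta'_j=0$\\
$\mathsf{contract}$ & $n'\le n$ & $\keep(j,m)$; or else $j=m'$, $j+n'\le m$, and every $n'$-bounded ordinal below $\beta'_j$ is at most $\beta_m$\\
$\mathsf{run}$ & $n'\le n$, and if $n'=n$ then $M$ halts & (there are no entries)\\
\bottomrule
\end{tabular}
\caption{Conditions for valid steps.}
\label{fig:valid}
\end{figure}

Each condition involves at most two entries, and bounds what is written later in terms of what was written earlier. An LCS can check such a condition by storing the earlier data, since losses only make the check harder to pass. The quantification over $j$ is left to player A. Appendix~\ref{apx:tests} carries this out and proves the following claim.

\begin{clm}\label{clm:tests}
One can construct three tests in polynomial time such that, for every $W\in R$:
\begin{enumerate}
\item[(a)] if the tests accept all nonempty prefixes of $W$, then all steps of $W$ are valid;
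\item[(b)] if all steps of $W$ are exact, then the tests accept all nonempty prefixes of $W$.
\end{enumerate}
\end{clm}

\subsection{From Halting to a Winning Word}
\begin{clm}\label{clm:complete}
If $M$ halts, then some word in $R$ has only exact steps.
\end{clm}
\begin{proof}
Starting from $S_{\mathrm{init}}$, apply $\mathsf{pop}$ if the last entry is $0$ and $\mathsf{expand}$ otherwise. The stack stays sorted. By Claim~\ref{clm:bounded}(b), its entries stay $n$-bounded for the current counter $n$. By \eqref{eq:G}, its value stays $N$. The ordinal $\omega^{\beta_1}+\dots+\omega^{\beta_m}$ decreases, so we arrive at the stack $\stk{N}{}$. Take a $\mathsf{run}$ step, and then reverse all earlier steps.
\end{proof}

\subsection{From a Winning Word to Halting}
\begin{clm}\label{clm:sound}
If some word in $R$ has only valid steps, then $M$ halts.
\end{clm}
\begin{proof}
All stacks in the word are sorted. Hence $\keep(j,\ell)$ implies $j\le\ell$ and $\beta'_j\le\beta_j$. We show that no step increases $\Phi$.

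\emph{Case $\mathsf{pop}$.} We have $m'\le m-1$ and $\beta'_j\le\beta_j$ for all $j\le m'$. Moreover, $n'\le n+1\le G_{\beta_m}(n)$.

\emph{Case $\mathsf{expand}$.} If $m=0$, then $m'=0$ and $n'\le n$. Let $m\ge1$. For $j<m$, both alternatives give $\beta'_j\le\beta_j$. The entries with $j\ge m$ satisfy the second alternative. So there are at most $n+1$ of them, and they are $n$-bounded and below $\beta_m$. If there are any, let $\gamma$ be the largest. Their functions together map $n'$ to at most $G_\gamma^{n+1}(n)\le G_{\beta_m}(n)$.

\emph{Case $\mathsf{push}$.} Both alternatives give $\beta'_j\le\beta_j$ for $j\le m$. There is at most one further entry. It is $0$, and $G_0(n')\le n$.

\emph{Case $\mathsf{contract}$.} For $j<m'$ we have $j\le m$ and $\beta'_j\le\beta_j$. If $m'=0$, or if $\keep(m',m)$ holds, we are done. Otherwise the second alternative holds for $j=m'$, and it gives
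\[
G_{\beta'_{m'}}(n')\;\le\;G_{\beta_m}^{\,n'+1}(n')\;\le\;G_{\beta_{m'}}(\cdots G_{\beta_m}(n)\cdots).
\]
The first inequality follows from the definition of $G$, also when $\beta'_{m'}=0$. The second holds because the right-hand side has $m-m'+1\ge n'+1$ functions, each with index at least $\beta_m$.

\emph{Case $\mathsf{run}$.} The two values are $n$ and $n'$, and $n'\le n$.

The word starts and ends with the same stack, so $\Phi$ is constant along it. In particular, $n'=n$ in its $\mathsf{run}$ step, and $M$ halts.
\end{proof}

\begin{thm}\label{thm:main}
The local safety problem for TSO is $\FC{\www}$-complete, already for three processes without $\mf$ and $\arw$. Deciding the winner of a channel game is also $\FC{\www}$-complete.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:interrupt} to $R$ and the tests of Claim~\ref{clm:tests}. By Claims~\ref{clm:complete} and~\ref{clm:sound}, player A wins the resulting channel game if and only if $M$ does not halt. The class $\FC{\www}$ is closed under complement, so channel games are hard for it. Lemma~\ref{lem:embed} and Theorem~\ref{thm:upper} give the remaining statements.
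\end{proof}

\begin{cor}\label{cor:size}
No function in $\FG{<\www}$, and in particular no multiply-recursive function, bounds the number of states of a smallest winning controller in terms of the size of the game.
\end{cor}
\begin{proof}
Given such a function, we could enumerate all controllers within the bound and verify each of them, which is a reachability problem in $\FC{\omega^\omega}$. The local safety problem would then have a time bound in $\FG{<\www}$, contradicting its hardness.
\end{proof}

\section{Undecidable Variants}

First, let both $\Proc^0$ and $\Proc^1$ have controlled states, and let each have its own controller. The pair is winning if no realisable execution that is consistent with both ends in a final state.

\begin{thm}\label{thm:two}
The existence of a winning pair of controllers under TSO is undecidable.
\end{thm}
\begin{proof}
It is undecidable whether a finite set of tiles, with horizontal and vertical matching relations, can tile $\mathbb N^2$ \cite{Ber66}. Let each controlled process receive commands $\mathsf{right}$, $\mathsf{up}$ and $\mathsf{ask}$ by handshakes from $\Proc^2$. After $\mathsf{ask}$, it chooses a tile in a controlled state, writes it to a variable of its own, and stops. Its history is determined by the commands it has received. Let $f_\iota(i,j)$ be the tile chosen by controller $\iota$ after $\mathsf{right}^i\,\mathsf{up}^j\,\mathsf{ask}$. Every pair of functions arises in this way.

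Process $\Proc^2$ sends $\mathsf{right}^i\,\mathsf{up}^j$ to both processes, for arbitrary $i$ and $j$, serving them in turn one command at a time. It gives $\Proc^1$ either no further command, or one more $\mathsf{right}$ at the start, or one more $\mathsf{up}$ at the end. It then asks both and reads the two tiles. It enters a final state if they are not equal, do not match horizontally, or do not match vertically, respectively. The pair is winning if and only if $f_0=f_1$ and this function is a tiling.
\end{proof}

Next, we return to one controlled process. Call a controller \emph{terminating} if $\Proc^0$ takes only finitely many transitions in every run in which it obeys the controller.

\begin{thm}\label{thm:term}
The existence of a terminating winning controller under TSO is undecidable.
\end{thm}
\begin{proof}
Let $\cL$ be an LCS without input. Consider the channel game in which player B has one letter and player A has the letters $\mathsf{more}$ and $\mathsf{stop}$. The LCS of the game has two options. It may read input forever without accepting. Or it may simulate $\cL$ for a while, then remove one message from some channel for each $\mathsf{more}$, and accept at the first $\mathsf{stop}$. Apply Lemma~\ref{lem:embed}, and let $\Proc^0$ halt after it has sent $\mathsf{stop}$.

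Because of the first option, a controller that never plays $\mathsf{stop}$ is not terminating. A controller that plays $\mathsf{more}^n\,\mathsf{stop}$ is terminating. It is winning if and only if $\cL$ has no reachable configuration with at least $n$ messages. Such an $n$ exists if and only if $\cL$ is bounded.
\end{proof}

This is compatible with the decidability of reachability objectives in \cite{DF13}. There, the goal has to be reached on every play, even on those in which only the environment moves.

\section{Other Memory Models}

The local safety problem depends only on the set of realisable executions, so it is defined for other memory models as well. The proof of Lemma~\ref{lem:embed} uses only \eqref{eq:signal} and the fact that all TSO executions are realisable. The lower bound therefore holds for every model with these two properties.

Under PSO, each process has one FIFO buffer per variable, and $\mf$ and $\arw$ require all buffers of the process to be empty.

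\begin{thm}\label{thm:pso}
The local safety problem for PSO is $\FC{\www}$-complete, and finite-state controllers suffice.
\end{thm}
\begin{proof}
PSO has the two properties above. For the upper bound, add a silent step that deletes any buffer entry other than the newest one of its buffer. This creates no new executions. An ordinary run can keep each deleted entry and update it immediately before the next surviving entry of that buffer. The memory, the newest entries and the emptiness of the buffers then agree in the two runs. Now store the newest entries in the first letter of the encoding, and treat the remaining entries as queues. Property \eqref{eq:lossy} holds and all steps are rational, so Section~\ref{sec:upper} applies unchanged.
\end{proof}

For decidability alone, the ranks can be replaced by a better-quasi-order (bqo), as in \cite{DF13}. We need two facts \cite{NW65,Mar01}. First, finite orders are bqos, and bqos are closed under finite products, under finite sequences ordered by embedding, and under finite sets ordered by domination. Second, the downward-closed subsets of a bqo are well-quasi-ordered by inclusion.

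\begin{lem}\label{lem:bqo}
Suppose that the dangerous histories are described as in Section~\ref{sec:upper}, by a set $H$ of hidden states with steps $\to_\tau$ and $\to_t$, and by a set $K(\varepsilon)$ of initial states. Assume the following.
\begin{enumerate}
\item[(i)] $H$ carries a decidable bqo that satisfies \eqref{eq:lossy}. For each $q$, the final hidden states form an upward-closed set with a computable finite basis.
\item[(ii)] For each step relation $\to$ and each $c$, a finite basis of the upward closure of $\{c''\mid c''\to c'\text{ for some }c'\ge c\}$ is computable.
\item[(iii)] It is decidable whether a given $c$ lies below an initial state.
\end{enumerate}
Then the existence of a winning controller is decidable, and finite-state controllers suffice.
\end{lem}
\begin{proof}
Represent a downward-closed set by a finite basis of its complement. Intersection and inclusion are then effective. By \eqref{eq:lossy}, a state can silently reach a set if and only if it can silently reach its upward closure. So the complements of $Z_q$ and $\pre_t(D)$ are computed from (i) and (ii) by the usual backward algorithm \cite{FS01}. The downward-closed sets that are contained in a member of $\cA_i(q)$ form a downward-closed subset of a well-quasi-order. This subset shrinks as $i$ grows, so it stabilises. Claim~\ref{clm:fix} applies, and its condition is decidable by (iii).
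\end{proof}

We apply this to two settings. The first is given by the causally consistent models SRA and WRA of \cite{LB22}, for programs without $\mf$. The second is \emph{parameterised TSO}. Here a game has, besides its fixed processes, a template process. The final states depend only on the fixed processes, and a single controller must win against every number of copies of the template.

\begin{thm}\label{thm:other}
The local safety problem is decidable and $\FC{\www}$-hard for SRA, for WRA and for parameterised TSO. In each case finite-state controllers suffice.
\end{thm}
\begin{proof}
For each of SRA and WRA, Lahav and Boker \cite{LB22} construct a memory system with the same traces. Its states assign to each process a finite set of finite lists over a finite alphabet. A state is below another if each of its lists is a subsequence of a list of the same process in the other, and a silent step leads from any state to any smaller one. This order is a bqo, and adding the local states gives (i). They prove effective predecessor bases and effective initialisation, which are (ii) and (iii).

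Both models allow all TSO executions \cite{LGV16,LB22}. In both, program order together with reads-from is acyclic, and a read cannot take its value from a write that is overwritten in happens-before order. This gives \eqref{eq:signal}, and hence hardness.

For parameterised TSO, use the snapshot semantics. A hidden state has an additional finite sequence of pairs, each consisting of the local state and the queue of one copy. Order these sequences by embedding, and add a silent step that deletes a copy. This step is harmless, since the copy could simply stop. Then (i) holds. A step involves at most one copy, so the minimal predecessors in (ii) have at most one copy more than $c$. For each fixed number of copies the steps are rational, so these predecessors are computable. For (iii), check that all queues are empty and that the memory and all local states are initial. Hardness is the case of a template without transitions.
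\end{proof}

\section{Conclusion and Future Work}
Controller synthesis under TSO is decidable, with no bound on the buffers, when the controller has the information that a process actually has. The buffers matter in this problem: they raise its complexity to $\FC{\www}$, strictly above that of verification, and they can force very large controllers. The restrictions to one controlled process and to safety are both necessary.

Several questions remain open. Our lower bound uses three processes, and we do not know the complexity for two. We have no matching upper bounds for SRA, WRA and parameterised TSO. It would also be useful to find natural classes of programs for which small controllers suffice, or for which termination can be required as well.

\appendix

\section{Correctness of the Snapshot Semantics}\label{apx:snap}

We prove Lemma~\ref{lem:snap} by comparing both semantics with the usual axiomatic description of TSO (cf.\ \cite{OSS09}). Fix an execution. An \emph{event} is an occurrence of a transition in one of its paths. We ignore $\nop$ events, which can be inserted anywhere. Given distinct times $\theta(e)$ for the events, the \emph{memory at} a time is the result of applying all earlier writes and atomic read-writes, in the order of $\theta$. A write $w$ is \emph{pending} for a read $r$ if $w$ precedes $r$ in the same path and $\theta(w)>\theta(r)$. Call $\theta$ a \emph{schedule} if:
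\begin{enumerate}
\item[(S1)] whenever $e$ precedes $e'$ in a path, $\theta(e)<\theta(e')$, unless $e$ is a write and $e'$ is a read;
\item[(S2)] a read $r$ of $\vx$ returns the value of its last pending write to $\vx$, or, if there is none, the value of $\vx$ in the memory at $\theta(r)$; an atomic read-write $e$ finds its expected value in the memory at $\theta(e)$.
\end{enumerate}
We show that, in either semantics, the execution is realisable if and only if it has a schedule.

\subsection{TSO Runs and Schedules}
Given a TSO run, empty all buffers at its end. Let $\theta$ be the time of the update for a write, and the time of execution for every other event. Then (S1) holds because the buffers are FIFO and are empty at each $\mf$ and $\arw$. When a read is executed, its buffer holds exactly its pending writes. This gives (S2).

Given a schedule, execute each event $e$ at the least time $\theta(e')$ such that $e'$ equals $e$ or follows it in its path. Break ties by path order. By (S1), an event that is not a write is executed at its own time $\theta$. Update each write $w$ at time $\theta(w)$, after any executions at that time. By (S1), the updates are in FIFO order, and the buffer is empty at each $\mf$ and $\arw$. At a read, the buffer holds exactly the pending writes. So all instructions are enabled, by (S2).

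\subsection{Snapshot Runs and Schedules}
Given a snapshot run, let $\theta(r)$ for a read $r$ be the time at which the snapshot it uses was taken. Break ties by path order. For every other event, let $\theta$ be its time of execution. A snapshot is taken before it is used, and successive reads use snapshots in queue order. A read after an $\mf$ or $\arw$ uses a snapshot taken after that instruction, since the queue was empty then. This gives (S1). Between being taken and being used by $r$, a snapshot is modified by exactly the pending writes of $r$. This gives (S2).

Given a schedule, take one snapshot for each read $r$ at time $\theta(r)$. Execute each event $e$ at the greatest time $\theta(e')$ such that $e'$ equals $e$ or precedes it in its path. Break ties by taking the snapshot first and then following path order. Drop the snapshot of $r$ right after $r$. By (S1), an event that is not a read is executed at its own time $\theta$, and snapshots are queued in path order. So the snapshot of $r$ is the oldest one when $r$ is executed. Also by (S1), the queue is empty at each $\mf$ and $\arw$. The snapshot of $r$ is modified by exactly the pending writes of $r$. So all instructions are enabled, by (S2). \qed

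\section{Construction of the Tests}\label{apx:tests}

This appendix proves Claim~\ref{clm:tests}. We use the notation of Section~\ref{sec:codes}.

\subsection{Rewriting Codes}
Deleting a $\#$ from a code removes a term from its value, and deleting a digit cannot raise any exponent. Hence
\begin{equation}\label{eq:mono}
x\sqsubseteq y\quad\text{implies}\quad\val x\le\val y.
\end{equation}
The \emph{neutral rules} replace a factor $ij$ of digits $i<j$ by $j$, or delete a digit at the end of the code, or do the reverse. They preserve the value and lead from every code to its normal code. So they connect any two codes of the same ordinal. The \emph{decreasing rules} are the following, where $u$ consists of digits only and $p\ge1$:
\[
\text{(D0)}\ \ \#y\mapsto y,\qquad
\text{(D1)}\ \ u\,0\,\#\,y\mapsto u\,\#^p\,0\,y,\qquad
\text{(D2)}\ \ u\,(i{+}1)\,\#\,y\mapsto u\,i^p\,\#\,(i{+}1)\,y.
\]
In (D0) the value drops by one. In (D1) and (D2), the left side $x$ denotes a limit, and the right side $x'$ satisfies
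\begin{equation}\label{eq:rules}
\val x[p-1]\le\val{x'}<\val x,\qquad\text{with equality on the left if $x$ is normal.}
\end{equation}
To check this, note that only the last term of $\val x$ changes; for (D2) this uses $\omega^i\cdot p+\omega^{i+1}=\omega^{i+1}$. Rule (D1) replaces $\omega^{e(u)+1}$ by $\omega^{e(u)}\cdot p$. Rule (D2) replaces the exponent $e(u)+\omega^{i+1}$ by $e(u)+\omega^i\cdot p$. The $(p-1)$-th member of the fundamental sequence of the old exponent is $\eta+\omega^i\cdot p$, where $\eta\le e(u)$ is $e(u)$ without its terms below $\omega^{i+1}$. If $x$ is normal, then $\eta=e(u)$. Note also that some decreasing rule applies to every nonempty normal code.

\subsection{Three Routines}
An LCS applies a rule, or its inverse, to the code in a channel by moving the code to a scratch channel, editing it on the way, and moving it back. Emptiness tests mark the end of each pass. Under losses, the effect is an application of the rule, preceded and followed by deletions of letters. By \eqref{eq:mono}, deletions do not increase the value. Counters are moved and copied in the same way, and losses can only lower the results.

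\paragraph{Down.}
Starting from a code of $\beta$, apply neutral and decreasing rules any number of times, with arbitrary parameters $p$. The strict version applies at least one decreasing rule. In every run, the result has value at most $\beta$, and below $\beta$ in the strict version.

Without losses, the normal code of every $\gamma\le\beta$ can be obtained, and by the strict version if $\gamma<\beta$. This follows by induction on $\beta$. Normalise the code. If $\gamma<\beta$, then (D0), or by \eqref{eq:rules} one of (D1) and (D2) with large $p$, yields a value $\beta'$ with $\gamma\le\beta'<\beta$.

\paragraph{Up.}
This routine starts from a code of $\beta$ and a counter. It first puts $\#$ in front of the code, which adds one to the value. It then applies neutral rules and inverses of (D1) and (D2) any number of times. For each inverse, $p$ is determined by the counter. The routine consumes one copy of the repeated letter, and one more for each unit that it moves from the counter to a scratch counter, until the counter is empty. It then moves the units back. If $n^*$ is the value of the counter at the end of the routine, then $p-1\ge n^*$ in all these applications.

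In every run, the following invariant holds: \emph{every $n^*$-bounded ordinal below the current value is at most $\beta$.} It holds after the first step, and neutral rules and losses preserve it. An inverse rule produces a limit $\lambda$ such that $\lambda[p-1]$ is at most the previous value, by \eqref{eq:rules}. By Claim~\ref{clm:bounded}(a), every $n^*$-bounded ordinal below $\lambda$ is below $\lambda[p-1]$. So the invariant is preserved.

Without losses, if the counter is $n$ and $\beta=P_n(\gamma)$, the routine can produce the normal code of $\gamma$ and leave the counter at $n$. It traverses the sequence $\gamma,\gamma[n],\gamma[n][n],\dots,\beta+1$ backwards. To go from $\lambda[n]$ to $\lambda$, it uses neutral rules to reach the right side of the decreasing rule for the normal code of $\lambda$ with $p=n+1$, and then applies the inverse. By \eqref{eq:rules}, that right side is a code of $\lambda[n]$.

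\paragraph{Bound.}
Order the letters by $\#<0<\dots<k$. A normal code denotes an $n$-bounded ordinal if and only if, for each letter $a$, every factor without letters greater than $a$ has at most $n$ copies of $a$. Indeed, the coefficients of $\val x$ are the lengths of the maximal blocks of $\#$. The coefficient of $\omega^i$ in $e(u)$ is the number of digits $i$ in the longest suffix of $u$ without a greater digit. Finally, in a normal code, every digit is followed by a $\#$ before any greater digit occurs.

The routine checks this condition on a code that it reads from the input. It has one counter per letter $a$. This counter is set to a copy of the stored $n$ at the start and after each greater letter, and is decremented at each $a$. If no decrement fails, then the ordinal is $n$-bounded. Without losses, the converse holds as well.

\subsection{The Tests}
The \emph{counter test} applies to prefixes that end with the letter $\dashv$ of a stack other than the first. The \emph{entry test} applies to prefixes that end with the letter directly after an entry of such a stack. This letter tells whether the entry is the last one. The \emph{order test} applies at the same positions, if the entry is not the first of its stack. Each test accepts the prefixes at which it does not apply, which is a regular condition.

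Where a test applies, it guesses where the last two stacks begin, which alternative of Figure~\ref{fig:valid} it will check, and which entries it needs. Its finite control verifies the guessed positions, as well as the conditions $m\ge1$, $i\le m-1$, $j=m'$ and $\beta'_j=0$. The other conditions are checked as follows, in separate channels.
\begin{itemize}
\item Each numerical inequality bounds a quantity of the new stack ($n'$, $n'+1$, $j$ or $j+n'$) by one of the old stack ($n$, $n+1$, $i$, $m$, $m+1$ or $m+n$). Count the latter while reading the old stack, and decrement while reading the new one.
\item For $\beta'_j\le\beta_i$, store the code of $\beta_i$ and run Down. Then \emph{match} the code of $\beta'_j$, that is, remove its letters from the channel as they are read. A matched code is a subword of the channel content, so \eqref{eq:mono} applies. For $\beta'_j<\beta_m$, use the strict version. The order test checks $\beta'_j\le\beta'_{j-1}$ in the same way.
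\item For the $n$-boundedness of $\beta'_j$, store $n$ and run Bound while the code of $\beta'_j$ is read.
\item For the last condition of $\mathsf{contract}$, store $n$ and the code of $\beta_m$, and run Up. Then check $n'\le n^*$ by decrementing the counter, and match the code of $\beta'_j$. Every $n'$-bounded ordinal is $n^*$-bounded, so the invariant of Up gives the condition.
\item For $\mathsf{run}$, store $n$ as a budget and simulate $M$. An increment moves a unit from the budget to a counter of $M$, a decrement moves it back, and a zero test is an emptiness test. When the simulation halts, return all units to the budget, and decrement it $n'$ times. Success implies $n'\le n$. If $n'=n$, then no unit was lost, so the simulation was faithful and $M$ halts.
\end{itemize}
Thus every accepting run establishes the condition being tested, whatever losses occur. This proves part (a) of Claim~\ref{clm:tests}.

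For part (b), take runs without losses. An entry that an exact step leaves in place passes with $i=j$. The new entries of an $\mathsf{expand}$ have indices $m,\dots,m+n$, are below $\beta_m$, and are $n$-bounded by Claim~\ref{clm:bounded}(b). The new entry of a $\mathsf{push}$ is $0$ and has index $m+1$. For the new entry of a $\mathsf{contract}$, we have $j=m'$, $n'=n$, $j+n'=m$ and $\beta_m=P_n(\beta'_j)$, so Up can produce its normal code. In an exact $\mathsf{run}$, the budget suffices. The numerical counter conditions hold with equality, and all stacks are sorted.

Each test has $O(k)$ messages, a number of channels linear in $k$, and a number of states polynomial in $k$ and the size of $M$. All three can be constructed in polynomial time. \qed

\end{document}
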